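# Short proofs of the minimax bounds for the spiked transport model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niles-Weed and Rigollet showed that the Wasserstein distance between two measures on $\mathbb R^d$ that differ only along a $k$-dimensional subspace can be estimated at the $k$-dimensional rate. They also showed that, without such structure, no estimator beats $(n\log n)^{-1/d}$. We give short proofs of both statements, each in a slightly stronger form. The upper bound comes from a single coupling, which makes the sample independent of the projection selected from it. The lower bound comes from Lagrange interpolation and rejection sampling.

*Keywords:* Wasserstein distance; projection pursuit; transport inequalities; moment matching.

## 1. Introduction

The obvious way to estimate a Wasserstein distance from data is to replace each measure by its empirical measure. The accuracy of this substitution deteriorates with the dimension. For $n\ge2$, set
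$$
r_{p,k}(n):=\sqrt k\cdot\begin{cases}n^{-1/2p}&\text{if }k<2p,\\ n^{-1/2p}(\log n)^{1/p}&\text{if }k=2p,\\ n^{-1/k}&\text{if }k>2p.\end{cases}
$$

**Proposition 1** (Lei [5, Theorem 3.1], with $q=3p$). *Let $p\ge1$, and let $\lambda$ be a probability measure on $\mathbb R^k$ with $(\int\|x\|^{3p}\,d\lambda)^{1/3p}\le a\sqrt k$. The empirical measure $\lambda_n$ of $n$ independent draws from $\lambda$ satisfies $\mathbb E\,W_p(\lambda_n,\lambda)\le c_p\,a\,r_{p,k}(n)$.*

The main theorem of Niles-Weed and Rigollet [9] says that this $k$-dimensional rate survives in $\mathbb R^d$ when the two measures differ along an unknown subspace of dimension $k$. Its companion is a lower bound showing that, for unstructured measures, the dependence on dimension cannot be avoided. We reprove both.

The difficulty in the upper bound is that the estimator selects a projection after seeing the data. In [9] this is handled by tensorizing a transport inequality, passing to the Bobkov–Götze dual form, deducing subgaussian concentration of $W_p$, and bounding a process on the Stiefel manifold whose Lipschitz constant is random and of order $\sqrt d$. Lin et al. [7] follow a similar plan under other tail conditions. Boedihardjo [1] treats $p=1$ by majorizing measures.

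We keep Proposition 1 and a net, both of which [9] also uses, and replace the rest by one coupling: the sample can be moved a short distance so that it becomes independent of the selected projection. The coupling is the sequential one of Marton [8] and Talagrand [13]. Charging a data-dependent choice for its entropy is an idea of Russo and Zou [12] and Xu and Raginsky [18].

The lower bound is the longer argument in [9]. It embeds a testing problem by a random injection and controls $W_p$ through dyadic partitions. This requires priors constrained in both total variation and $\chi^2$, obtained from best polynomial approximation and analyzed by Poissonization, following [14, 17]. The recent work of Kato and Wang [4] uses a similar reduction. A concurrent argument of Liang [6] gives a weaker bound for $p=1$.

Our proof uses none of these steps. We let the two measures differ only within pairs of nearby points, as in Paninski's construction [10], so that $W_p$ can be read off directly. Our priors are a variant of those of Canonne, Diakonikolas, Kane and Liu [3] (see [2] for an exposition of the polynomial method), with perfect squares in place of Chebyshev nodes. Rejection sampling then makes the two hypotheses *exactly* indistinguishable outside an event of small probability. Discarding the event that a symbol occurs too often is an old device; see [11].

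Sections 2 and 3 give the model and the results. Section 4 constructs the coupling, and Sections 5 and 6 prove the two bounds. Three routine lemmas are proved in the appendix. Apart from Proposition 1, which concerns one fixed measure and involves no projections, we use only textbook facts.

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $D$ for the Kullback–Leibler divergence, and $\mu_n$ for the empirical measure of $n$ independent draws from $\mu$. The image of $\mu$ under a matrix $U$ is $\mu_U$. The constant $C$ is universal and $c_p$ depends only on $p$; both may change between occurrences. Throughout, $n\ge2$.

## 2. Model and methods

### 2.1. Spiked transport model

Fix a $k$-dimensional subspace $\mathcal U\subseteq\mathbb R^d$. For $i=1,2$, let
$$
\mu^{(i)}=\mathrm{Law}(X^{(i)}+Z^{(i)}),\tag{1}
$$
where $X^{(i)}\in\mathcal U$ and $Z^{(i)}\in\mathcal U^\perp$ are independent. Put $\eta:=W_p(\mathrm{Law}(Z^{(1)}),\mathrm{Law}(Z^{(2)}))$. The spiked transport model of [9] is the case $\eta=0$, and its relaxed version allows $\eta>0$.

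### 2.2. Transport inequalities

A measure $\mu$ with finite $p'$th moment satisfies $T_{p'}(\sigma^2)$ if
$$
W_{p'}(\nu,\mu)\le\sqrt{2\sigma^2D(\nu\|\mu)}
$$
for every probability measure $\nu$ with finite $p'$th moment. We apply this only to measures $\nu$ with a bounded density with respect to $\mu$.

### 2.3. Wasserstein projection pursuit

Let $\tilde W_{p,k}(\mu,\nu):=\sup_U W_p(\mu_U,\nu_U)$, where $U$ ranges over the $k\times d$ matrices with orthonormal rows. This quantity inherits the triangle inequality from $W_p$. The estimator studied in [9] is
$$
\hat W_{p,k}:=\tilde W_{p,k}(\mu^{(1)}_n,\mu^{(2)}_n).
$$

## 3. Main results

### 3.1. Estimation of the Wasserstein distance

**Theorem 1.** *Let $p\ge1$ and $p'\in[1,2]$. If the measures in (1) satisfy $T_{p'}(\sigma^2)$, then*
$$
\mathbb E\big|\hat W_{p,k}-W_p(\mu^{(1)},\mu^{(2)})\big|\le c_p\,\sigma\, r_{p,k}(n)+8\sigma\, n^{(\frac1{p'}-\frac1p)_+}\sqrt{\frac{d(k+\log n)}{n}}+\eta .
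$$

Taking $p'=p$ and $\eta=0$ gives Theorem 1 of [9]. The general forms there, Theorems 8 and 9, have $dk\log n$ under the square root. They follow as well, since $k+\log n\le3k\log n$.

### 3.2. Lower bounds

Let $(\mathcal X,\rho)$ be a compact metric space of diameter $1$, and let $\mathcal N(\mathcal X,\varepsilon)$ be the least number of closed balls of radius $\varepsilon$ that cover it. Assume that, for some $d,a_1,a_2>0$,
$$
a_1\varepsilon^{-d}\le\mathcal N(\mathcal X,\varepsilon)\le a_2\varepsilon^{-d}\qquad(0<\varepsilon\le1).\tag{2}
$$
Define
$$
R_n:=\inf_{\hat W}\sup_{\mu,\nu}\mathbb E\,|\hat W-W_p(\mu,\nu)|,
$$
where $\mu,\nu$ are probability measures on $\mathcal X$ and $\hat W$ is based on $n$ independent observations from each.

**Theorem 2.** *For every $p\ge1$ there is $c=c(p,d,a_1,a_2)>0$ such that*
$$
R_n\ge\max\Big\{c\,(n\log n)^{-1/d},\ \tfrac1{16}\,n^{-1/2p}\Big\}.
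$$

This contains Theorem 11 of [9], without its assumption $d>2p$. A rescaled cube satisfies (2), so it also contains Theorem 3 of [9]. Both measures are unknown here, as in those statements; the proof in [9] applies even when one of them is known. We do not revisit the results of [9] on spike recovery, the $\sqrt{d/n}$ lower bound, or statistical queries.

## 4. Decoupling

A choice among $M$ options can be made independent of the sample at a transport cost of order $\sqrt{(\log M)/n}$.

**Proposition 2.** *Let $p\ge1$ and $p'\in[1,2]$, and let $\mu$ satisfy $T_{p'}(\sigma^2)$. Let $X_1,\dots,X_n$ be i.i.d. from $\mu$, with empirical measure $\mu_n$, and let $J$ be a function of them taking at most $M$ values. On an extension of the probability space there are i.i.d. $Y_1,\dots,Y_n\sim\mu$, independent of $J$, whose empirical measure $\mu_n'$ satisfies*
$$
\mathbb E\,W_p(\mu_n,\mu_n')\le n^{(\frac1{p'}-\frac1p)_+}\sqrt{\frac{2\sigma^2\log M}{n}} .
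$$

*Proof.* Let $\nu_i$ be the conditional law of $X_i$ given $(J,X_{<i})$. Let $w_i$ be the probability $\mathbb P(J=j\mid X_{\le i})$, evaluated at $j=J$. By Bayes' rule, $\nu_i$ has a bounded density with respect to $\mu$, whose value at $X_i$ is $w_i/w_{i-1}$. Since $w_n=1$,
$$
\sum_{i=1}^n\mathbb E\,D(\nu_i\|\mu)=\sum_{i=1}^n\mathbb E\log\frac{w_i}{w_{i-1}}=\mathbb E\log\frac1{w_0}\le\log M .
$$

Let $\gamma_i$ be a $W_{p'}$-optimal coupling of $\nu_i$ and $\mu$, chosen measurably in $(J,X_{<i})$ [16, Corollary 5.22]. Given the whole sample, draw the $Y_i$ independently, with $Y_i\sim\gamma_i(\,\cdot\mid X_i)$.

The variables $Y_{<i}$ are generated from $(J,X_{<i})$ and fresh randomness only. Hence, given $(J,X_{<i},Y_{<i})$, the pair $(X_i,Y_i)$ has law $\gamma_i$, and in particular $Y_i$ has law $\mu$. So the $Y_i$ are i.i.d. and independent of $J$. The transport inequality and the concavity of $t\mapsto t^{p'/2}$ give
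$$
\frac1n\sum_i\mathbb E\|X_i-Y_i\|^{p'}\le\frac1n\sum_i\mathbb E\big(2\sigma^2D(\nu_i\|\mu)\big)^{p'/2}\le\Big(\frac{2\sigma^2\log M}{n}\Big)^{p'/2}.
$$
Finally, matching $X_i$ with $Y_i$ and comparing the $\ell_p$ and $\ell_{p'}$ norms,
$$
W_p(\mu_n,\mu_n')\le n^{(\frac1{p'}-\frac1p)_+}\Big(\frac1n\sum_i\|X_i-Y_i\|^{p'}\Big)^{1/p'}.
$$
Take expectations and apply Jensen's inequality. ∎

## 5. Upper bounds

Theorem 1 reduces to a statement about one measure.

**Proposition 3.** *Let $p\ge1$ and $p'\in[1,2]$. If $\mu$ satisfies $T_{p'}(\sigma^2)$, then*
$$
\mathbb E\,\tilde W_{p,k}(\mu_n,\mu)\le c_p\,\sigma\,r_{p,k}(n)+4\sigma\,n^{(\frac1{p'}-\frac1p)_+}\sqrt{\frac{d(k+\log n)}{n}} .
$$

*Proof.* After translating and rescaling, $\mu$ is centered and $\sigma=1$. Let $\mathcal B$ be the set of all $k\times d$ matrices of operator norm at most $1$, and put
$$
F_U:=W_p\big((\mu_n)_U,\mu_U\big),\qquad S:=\sup_{U\in\mathcal B}F_U .
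$$
Then $\tilde W_{p,k}(\mu_n,\mu)\le S<\infty$. By Lemma 1, every $\mu_U$ with $U\in\mathcal B$ satisfies $(\int\|y\|^{3p}d\mu_U)^{1/3p}\le\kappa:=C\sqrt{pk}$.

Set $\varepsilon=\frac12n^{-1/k}$. By the volumetric bound, the unit ball $\mathcal B$ has an $\varepsilon$-net $\mathcal G\subseteq\mathcal B$ in operator norm with
$$
|\mathcal G|\le(1+2/\varepsilon)^{dk}\le5^{dk}n^d .
$$
Let $\hat V$ maximize $F_V$ over $V\in\mathcal G$, with ties broken in a fixed order.

As in the usual net bound for an operator norm [15, §4.4], the discretization error can be absorbed. Write $U\in\mathcal B$ as $V+\varepsilon B$ with $V\in\mathcal G$ and $B\in\mathcal B$. For any measure $\lambda$, coupling $Ux$ with $Vx$ gives $W_p(\lambda_U,\lambda_V)\le\varepsilon W_p(\lambda_B,\delta_0)$. The right side is at most $\varepsilon\kappa$ for $\lambda=\mu$, and at most $\varepsilon(S+\kappa)$ for $\lambda=\mu_n$. Hence $S\le F_{\hat V}+\varepsilon(S+2\kappa)$, and since $\varepsilon\le\frac12$,
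$$
S\le2F_{\hat V}+2\kappa n^{-1/k}\le 2F_{\hat V}+c_p\,r_{p,k}(n).\tag{3}
$$

Now apply Proposition 2 with $J=\hat V$. Since $\hat V$ is a contraction,
$$
F_{\hat V}\le W_p(\mu_n,\mu_n')+W_p\big((\mu_n')_{\hat V},\mu_{\hat V}\big).
$$
We have $\log|\mathcal G|\le2d(k+\log n)$, so the first term has expectation at most $2n^{(1/p'-1/p)_+}\sqrt{d(k+\log n)/n}$. Given $\hat V$, the second term compares a fixed measure on $\mathbb R^k$ with the empirical measure of an i.i.d. sample from it. By Proposition 1, its expectation is at most $c_p\,r_{p,k}(n)$. Substituting in (3) completes the proof. ∎

*Proof of Theorem 1.* Projections are contractions, so $\tilde W_{p,k}\le W_p$. In the other direction, couple the $X^{(i)}$ optimally and, independently, the $Z^{(i)}$. This gives
$$
W_p(\mu^{(1)},\mu^{(2)})\le W_p\big(\mathrm{Law}(X^{(1)}),\mathrm{Law}(X^{(2)})\big)+\eta\le\tilde W_{p,k}(\mu^{(1)},\mu^{(2)})+\eta,
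$$
where the last step takes the rows of $U$ to be an orthonormal basis of $\mathcal U$. By the triangle inequality,
$$
\big|\hat W_{p,k}-W_p(\mu^{(1)},\mu^{(2)})\big|\le\tilde W_{p,k}(\mu^{(1)}_n,\mu^{(1)})+\tilde W_{p,k}(\mu^{(2)}_n,\mu^{(2)})+\eta .
$$
Apply Proposition 3 to each of the first two terms. ∎

## 6. A lower bound on estimating the Wasserstein distance

Given distinct points $x_1,y_1,\dots,x_m,y_m\in\mathcal X$ and weights $\theta\in[0,\infty)^m$, define
$$
\mu_\theta:=\frac1s\sum_{i=1}^m(\theta_i\delta_{x_i}+\delta_{y_i}),\qquad
\nu_\theta:=\frac1s\sum_{i=1}^m(\delta_{x_i}+\theta_i\delta_{y_i}),\qquad
s:=\sum_{i=1}^m(\theta_i+1).
$$
These measures are close when most weights equal $1$, and far apart when all weights stay away from $1$. Proposition 4 gives two priors on the weights, one of each kind. Proposition 5 shows that the data cannot tell them apart.

**Proposition 4.** *Let $K\ge4$ and $L\ge1$ be integers. There are probability measures $\pi_0,\pi_1$ on $[0,KL^2]$ whose moments agree up to order $L$, such that*
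$$
\int|u-1|\,d\pi_0(u)\le\frac7K\qquad\text{and}\qquad\pi_1\big((0,2)\big)=0 .
$$

*Proof.* Let $T=\{0,2\}\cup\{Kj^2:1\le j\le L\}$. By Lagrange interpolation, every polynomial $f$ of degree at most $L$ satisfies
$$
f(1)=\sum_{u\in T}\ell_uf(u),\qquad\ell_u:=\prod_{v\in T\setminus\{u\}}\frac{1-v}{u-v}.
$$
Write $\ell_u=\ell_u^+-\ell_u^-$ for the positive and negative parts. Taking $f=1$ shows that $z:=\sum_u\ell_u^+=1+\sum_u\ell_u^-\ge1$. Therefore
$$
\pi_0:=\frac1z\Big(\delta_1+\sum_{u\in T}\ell_u^-\delta_u\Big),\qquad\pi_1:=\frac1z\sum_{u\in T}\ell_u^+\delta_u
$$
are probability measures with the same moments up to order $L$, and $\pi_1$ gives no mass to $(0,2)$.

Every factor of $\ell_0$ and of $\ell_2$ is positive, so $\pi_0$ gives no mass to $0$ or $2$. For $u=Kj^2$,
$$
|\ell_u|\le\frac1{u(u-2)}\prod_{\substack{1\le i\le L\\ i\ne j}}\frac{i^2}{|i-j|\,(i+j)}=\frac{1}{u(u-2)}\cdot\frac{2\,(L!)^2}{(L-j)!\,(L+j)!}\le\frac2{u(u-2)} .
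$$
Hence $\int|u-1|\,d\pi_0\le\sum_{j}\frac2{Kj^2-2}\le\frac4K\sum_j j^{-2}\le\frac7K$. ∎

**Proposition 5.** *Let $K\ge4$ be an integer, $L=\lceil2\log(3200Kn)\rceil$ and $m=320KLn$. For $j=0,1$, draw $\theta\sim\pi_j^{\otimes m}$, and let $P_j$ be the resulting joint law of $n$ observations from $\mu_\theta$ and $n$ observations from $\nu_\theta$. Then $d_{\mathrm{TV}}(P_0,P_1)\le\frac15$.*

*Proof.* Swapping each $x_i$ with $y_i$ turns a draw from $\mu_\theta$ into a draw from $\nu_\theta$. It therefore suffices to consider $2n$ draws from $\mu_\theta$.

We generate them by rejection sampling. Put $b=KL^2$. In each round, choose an index $i\in\{1,\dots,m\}$ uniformly. Then output $x_i$ with probability $\theta_i/(2b)$, output $y_i$ with probability $1/(2b)$, and otherwise output nothing. Given $\theta$, the successive outputs are i.i.d. from $\mu_\theta$.

Call the record of indices and outcomes in the first $N=40bn$ rounds the *transcript*. Call it *good* if it contains at least $2n$ outputs and no index occurs in it more than $L$ times.

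Each round produces an output with probability at least $1/(2b)$. The expected number of rounds needed for $2n$ outputs is thus at most $4bn=N/10$, so by Markov's inequality the first condition fails with probability at most $\frac1{10}$. Since $N/(mL)=\frac18$, the second fails with probability at most
$$
m\binom NLm^{-L}\le m\Big(\frac e8\Big)^L\le320Kn\,Le^{-L}\le320Kn\,e^{-L/2}\le\frac1{10}.
$$

Given $\theta$, the probability of a particular good transcript has the form $\prod_if_i(\theta_i)$, where each $f_i$ is a polynomial of degree at most $L$. By Proposition 4, every good transcript has the same probability under the two priors. A good transcript determines the first $2n$ outputs, and under either prior the transcript is good with probability at least $\frac45$. The claim follows. ∎

*Proof of Theorem 2.* Let $A=2(3a_2/a_1)^{1/d}$ and $K=\lceil7(12A)^p\rceil$. Take $L$ and $m$ from Proposition 5, and put $h=(a_1/(3m))^{1/d}$. By Lemma 2, we can choose the $2m$ points at mutual distances at least $h$, with $\rho(x_i,y_i)\le Ah$ for every $i$.

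The total variation distance between $\mu_\theta$ and $\nu_\theta$ is $\Delta:=\frac1s\sum_i|\theta_i-1|$. Any coupling moves mass at least $\Delta$ by a distance at least $h$. Moving mass $|\theta_i-1|/s$ within the $i$th pair gives one such coupling. Thus
$$
h\,\Delta^{1/p}\le W_p(\mu_\theta,\nu_\theta)\le Ah\,\Delta^{1/p}.
$$

Under $\pi_1^{\otimes m}$, no weight lies in $(0,2)$, so $|\theta_i-1|\ge(\theta_i+1)/3$ for all $i$. Hence $\Delta\ge\frac13$ and $W_p\ge h/3$ almost surely. Under $\pi_0^{\otimes m}$, the bound $s\ge m$ gives $\mathbb E\Delta\le7/K$, so $\mathbb E\,W_p\le Ah(7/K)^{1/p}\le h/12$. Proposition 5 and Lemma 3 now yield
$$
2R_n\ge\frac45\cdot\frac h3-\frac h{12}\ge\frac h6 .
$$
Since $m$ is at most $n\log n$ times a constant depending only on $K$, this is the first bound.

For the second, take $x,y$ at distance $1$ and set $t=1/(4\sqrt n)$. Let $\nu=\frac12(\delta_x+\delta_y)$ and $\nu'=\nu+t(\delta_x-\delta_y)$. Then $W_p(\nu',\nu)=t^{1/p}$ and $nD(\nu'\|\nu)\le4nt^2=\frac14$. By Pinsker's inequality, the laws of the data under $(\nu,\nu)$ and $(\nu',\nu)$ are within $\frac12$ in total variation. Lemma 3 gives $R_n\ge t^{1/p}/4\ge n^{-1/2p}/16$. ∎

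## Appendix: Additional lemmas

**Lemma 1.** *Let $X\sim\mu$, where $\mu$ is centered and satisfies $T_{p'}(1)$ for some $p'\ge1$. If $U$ is a $k\times d$ matrix of operator norm at most $1$ and $q\ge2$, then $(\mathbb E\|UX\|^q)^{1/q}\le C\sqrt{qk}$.*

*Proof.* Let $\|u\|\le1$ and $t>0$, and suppose that $H=\{x:u^\top x>t\}$ has positive measure. Comparing the means of $u^\top x$ under $\mu(\cdot\mid H)$ and $\mu$,
$$
t\le W_{p'}\big(\mu(\cdot\mid H),\mu\big)\le\sqrt{2\log(1/\mu(H))}.
$$
Applying this to $\pm u$ gives $\mathbb P(|u^\top X|>t)\le2e^{-t^2/2}$, and so $(\mathbb E|u^\top X|^q)^{1/q}\le C\sqrt q$. Now sum the squares over the $k$ rows of $U$, using Minkowski's inequality in $L^{q/2}$. ∎

**Lemma 2.** *Assume (2). Let $m\ge1$ be an integer, $h=(a_1/(3m))^{1/d}$ and $A=2(3a_2/a_1)^{1/d}$. There are points $x_1,y_1,\dots,x_m,y_m\in\mathcal X$, at mutual distances at least $h$, with $\rho(x_i,y_i)\le Ah$ for all $i$.*

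*Proof.* Taking $\varepsilon=1$ in (2) shows that $a_1\le1$, so $h\le1$. Let $G$ be a maximal set of points at mutual distances at least $h$. The balls of radius $h$ around these points cover $\mathcal X$, so $|G|\ge3m$.

Also, $\mathcal X$ is covered by at most $m$ balls of radius $(a_2/m)^{1/d}=Ah/2$; a single ball suffices if this radius exceeds $1$. Assign each point of $G$ to one ball containing it, and pair up the points within each ball. At most $m$ points are left over, so there are at least $m$ pairs. ∎

**Lemma 3** (Le Cam's method). *Consider two priors on pairs $(\mu,\nu)$ under which the laws of the data are within $\tau$ in total variation. Suppose that $\mathbb E_0W_p(\mu,\nu)\le w_0$ under the first, and that $W_p(\mu,\nu)\ge w\ge 0$ almost surely under the second. Then $2R_n\ge(1-\tau)w-w_0$.*

*Proof.* Let $\hat W$ have maximal risk $R$, and let $\bar W$ be $\hat W$ clipped to $[0,w]$. Then $\mathbb E_0\bar W\le w_0+R$ and $\mathbb E_1\bar W\ge w-R$, while $\mathbb E_1\bar W-\mathbb E_0\bar W\le\tau w$. Combining the three inequalities gives the claim. ∎
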